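\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\ONE}{\ensuremath{\mathcal{ONE}}}
\newcommand{\TWO}{\ensuremath{\mathcal{TWO}}}
\newcommand{\VS}{\ensuremath{\mathcal{VS}}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}.\ }

\title{From Modularity to a Classification of\\ Quantifier-Free Interpolation in Disjoint Combinations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Interpolation methods for combined theories rely on strong sub-amalgamation of the components. Bruttomesso, Ghilardi and Ranise proved that this property is sufficient for stably infinite theories, and necessary against an uninterpreted unary predicate. We determine exactly when the union of two given signature-disjoint theories has quantifier-free interpolation. The criterion makes no assumption on the theories and allows any number of sorts. For one shared sort, it reduces to a list of five configurations of permutation groups, all of which occur. If moreover the signatures are countable and one theory has infinitely many distinct ground terms, it becomes a table with four rows, each made of separate conditions on the two theories. Two rows give new interpolating combinations, in which one component lacks strong sub-amalgamation and the other is non-trivial.
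\end{abstract}

\section{Introduction}

Model checkers refine abstractions by means of quantifier-free interpolants, and the formulae they interpolate usually mix several background theories. It is therefore useful to know when a union $T_1\cup T_2$ of signature-disjoint theories has such interpolants. This paper gives a necessary and sufficient condition.

We start from the main results of Bruttomesso, Ghilardi and Ranise~\cite{BGR}. A theory is \emph{strongly sub-amalgamable} if any two of its models can be amalgamated over any common substructure without identifying elements outside it. They proved that the union of two stably infinite, strongly sub-amalgamable theories has quantifier-free interpolation. They also proved that strong sub-amalgamation of $T_1$ is necessary when $T_2$ is the theory of an uninterpreted unary predicate. For other pairs, these results do not say what happens when a hypothesis fails.

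A dichotomy of Bodirsky and Greiner for $\omega$-categorical relational structures~\cite{BG} suggests a guess: if one component is not strongly sub-amalgamable, the other must be essentially the theory of equality. The guess is false. Let \ONE{} say that a unary predicate $P$ holds of at most one element, and let \VS{} be the theory of rational vector spaces with a constant $1\neq0$, that is, linear arithmetic without order. Then \ONE{} is not strongly sub-amalgamable, yet $\ONE\cup\VS$ has quantifier-free interpolation. The property is lost if the order is added to \VS, or if $P$ is allowed two elements.

We find all such exceptions. To each substructure of a model of $T_1\cup T_2$ we attach two permutation groups, one for each component. (\emph{a})~For arbitrary theories, quantifier-free interpolation is equivalent to a joint embedding condition together with a transitivity condition on these groups. The latter is tested while the two theories take turns in pinning down new elements (Section~\ref{sec:criterion}). (\emph{b})~With one shared sort, this exchange either settles within two turns or is one particular infinite exchange. This yields an explicit list of five cases (Section~\ref{sec:class}). (\emph{c})~For countable theories one of which has infinitely many distinct ground terms, as in any combination with arithmetic, the list becomes four alternatives on the components taken separately (Section~\ref{sec:large}). As an application, we describe exactly the theories that can be combined with linear arithmetic, and those that can be combined with Presburger arithmetic (Section~\ref{sec:work}). Appendix~\ref{app} contains the proofs.

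\section{Formal Preliminaries}\label{sec:prelim}

We work in many-sorted first-order logic with equality. Carriers may be empty unless the axioms forbid it. The diagram of a structure $A$ is written $\Delta(A)$. The \emph{existential type} of a tuple is the set of existential formulae true of it.

\head{Theories, bases, and interpolation}
A theory $T$ has \emph{quantifier-free interpolation} if, whenever $\phi,\psi$ are quantifier-free and $\phi\wedge\psi$ is $T$-unsatisfiable, there is a quantifier-free $\theta$ in their common variables such that $\phi\vdash_T\theta$ and $\theta\wedge\psi$ is $T$-unsatisfiable. A \emph{base} of $T$ is a substructure of a model of $T$. A base $A$ is an \emph{amalgamation base} if any two models of $T$ containing $A$ embed in a third by embeddings that agree on $A$. Equivalently, $T\cup\Delta(A)$ has the \emph{joint embedding property} (JEP): any two of its models embed in a third.

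\begin{theorem}[{\cite[Theorem 3.2]{BGR}, extending \cite{Bac}}]\label{thm:bgr}
A theory has quantifier-free interpolation iff each of its bases is an amalgamation base.
\end{theorem}

By compactness, it is enough to test the finitely generated bases.

\head{Combinations of theories}
Throughout, $T_1,T_2$ are theories whose signatures $\Sigma_1,\Sigma_2$ have no function or predicate symbol in common apart from equality, and $T=T_1\cup T_2$. The sorts belonging to both signatures are \emph{shared}. We write $A_i$ for the $\Sigma_i$-reduct of $A$. A one-sorted theory is \emph{stably infinite} if each of its models embeds in an infinite model.

\head{Permutation groups}
Let $G$ act on $\Omega$, and let $G_{(Z)}$ be the pointwise stabilizer of a finite set $Z$. The \emph{closure} $\cl(Z)$ is the union of the finite orbits of $G_{(Z)}$, and $Z$ is \emph{closed} if $\cl(Z)=Z$. If $Z'\subseteq\cl(Z)$ is finite, then $G_{(Z\cup Z')}$ has finite index in $G_{(Z)}$, so $\cl(Z')\subseteq\cl(Z)$. We use \emph{Neumann's lemma}~\cite{Neu}: if $Z,Z'$ are finite and all points of $Z$ have infinite orbits, then $gZ\cap Z'=\emptyset$ for some $g\in G$.

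Let $\Omega$ be infinite. The group is \emph{$k$-homogeneous} if it is transitive on $k$-element subsets, and \emph{$k$-transitive} if it is transitive on injective $k$-tuples. It is \emph{highly transitive} if it is $k$-transitive for all $k$. It is a \emph{matching group} if it preserves a partition of $\Omega$ into pairs, and the pointwise stabilizer of each finite union of pairs is transitive on the remaining points. It is a \emph{pointed matching group} if it fixes one point and is a matching group on the others.

\head{Universal domains}
We need a weak form of the universal domains of~\cite{Pil,HK}.

\begin{lemma}\label{lem:domain}
Every consistent theory with JEP has a \emph{domain}, that is, a structure $U$ such that:
\begin{itemize}
\item[\rm(U1)] $U$ is a substructure of a model of the theory;
\item[\rm(U2)] for each finite tuple in a model of the theory, some tuple of $U$ satisfies its existential type;
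\item[\rm(U3)] if $\bar a,\bar b$ are finite tuples of $U$ and $\bar b$ satisfies the existential type of $\bar a$, then an automorphism of $U$ maps $\bar a$ to $\bar b$.
\end{itemize}
\end{lemma}

The orbits of finite tuples of $U$ correspond to the maximal existential types, so the choice of $U$ will not matter. Let $B$ be an amalgamation base of $T_i$, and let $U$ be a domain of $T_i\cup\Delta(B)$. The \emph{group of $B$} is $\operatorname{Aut}(U)$, acting on the elements of shared sorts in $U\setminus B$. Its properties can be read in terms of amalgams; for (i), compare \cite[Corollary 8.6.8]{Hod}.

\begin{lemma}\label{lem:dict}
Let $G$ be the group of $B$, and let $M,M'$ range over the models of $T_i$ containing $B$.
\begin{itemize}
\item[\rm(i)] $G$ has no finite orbit iff all $M,M'$ have an amalgam over $B$ that identifies no elements of shared sorts outside $B$.
\item[\rm(ii)] With one shared sort, $G$ is $k$-transitive iff any two injective $k$-tuples of that sort, from $M\setminus B$ and from $M'\setminus B$, are identified in some amalgam over $B$.
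\end{itemize}
\end{lemma}

\section{Permutation groups and quantifier-free interpolation}\label{sec:criterion}

Without stable infiniteness, each component can restrict the cardinalities available to the other. We first take this into account. A \emph{size sentence} is a Boolean combination of sentences ``the shared sort $s$ has at least $k$ elements.'' For a base $A$ of $T$, put
\[
T_i^A=T_i\cup\Delta(A_i)\cup\{\text{size sentences entailed by } T_{3-i}\cup\Delta(A_{3-i})\}.
\]
Suppose that $T_1^A$ and $T_2^A$ have JEP, and choose domains $U_1,U_2$ for them. Let $\Omega_i$ be the set of elements of shared sorts in $U_i\setminus A_i$, and let $G_i$ be the group induced on it by $\operatorname{Aut}(U_i)$. We write $\cl_i$ for the closure in $G_i$, and $\Gamma=G_1\times G_2$.

\begin{definition}
A \emph{link} is a finite sort-preserving partial bijection from $\Omega_1$ to $\Omega_2$, seen as a set of pairs. The group $\Gamma$ acts on links componentwise, and $\Gamma_r$ is the stabilizer of the link $r$. The groups $G_1,G_2$ are \emph{compatible} if for all links $p,q$ there is $g\in\Gamma$ such that $p\cup gq$ is a link.
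\end{definition}

A link describes a finite piece of a model of $T$ by saying which elements of the two domains are the same.

\begin{proposition}\label{prop:reduction}
A base $A$ of $T$ is an amalgamation base iff $T_1^A,T_2^A$ have JEP and $G_1,G_2$ are compatible.
\end{proposition}

\subsection{An exact criterion for modularity}

Compatibility can fail only at elements that one theory determines up to finitely many choices. Every amalgam has to identify those elements, so the other theory must be unable to tell where they have been placed. Once they are placed, it may determine further elements in its turn.

\begin{definition}
A \emph{forced set} of a link $r$ is a non-empty finite $\Gamma_r$-invariant subset $F$ of $\Omega_1\setminus\dom r$ or of $\Omega_2\setminus\ran r$. An \emph{$F$-extension} of $r$ is a link obtained from $r$ by adding one pair for each point of $F$. A link is \emph{reachable} if it arises from the empty link by finitely many such extensions. A link $r$ is \emph{unambiguous} if $\Gamma_r$ is transitive on the $F$-extensions of $r$, for each forced set $F$ of $r$.
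\end{definition}

\begin{theorem}\label{thm:criterion}
Let $T_1,T_2$ be arbitrary signature-disjoint theories. Then $T_1\cup T_2$ has quantifier-free interpolation iff, for each of its bases $A$, the theories $T_1^A,T_2^A$ have JEP and every reachable link is unambiguous.
\end{theorem}

Under the hypotheses of~\cite{BGR}, neither group has a finite orbit. The empty link then has no forced set, and the condition on links is vacuous.

\head{Example}
With several shared sorts the exchange can take any number of turns. Take sorts $s_1,\dots,s_k$, and let $T_1$ contain \ONE{} on $s_1$. Add mutually inverse functions between $s_j$ and $s_{j+1}$, to $T_2$ for odd $j$ and to $T_1$ for even $j$. The union inherits amalgamation from \ONE. Over a base with no $P$-element, reachable links grow through the $k$ sorts, one pair at a time.

\section{A classification for one shared sort}\label{sec:class}

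In this section exactly one sort is shared; the number of unshared sorts is arbitrary. The sets $\Omega_1,\Omega_2$ are then both infinite, or finite of the same size (Lemma~\ref{lem:sizes}).

\begin{theorem}\label{thm:class}
The theory $T_1\cup T_2$ has quantifier-free interpolation iff, for each of its bases $A$, the theories $T_1^A,T_2^A$ have JEP and one of the following holds, possibly after exchanging the indices. In all cases but the first, $\Omega_1$ and $\Omega_2$ are infinite.
\begin{itemize}
\item[\rm(F)] $\Omega_1,\Omega_2$ are finite, and $\Gamma$ is transitive on the bijections between them.
\item[\rm(S)] Neither $G_1$ nor $G_2$ has a finite orbit.
\item[\rm(P)] $G_2$ is highly transitive.
\item[\rm(R)] $G_1$ is a pointed matching group and $G_2$ is a matching group.
\item[\rm(B)] The set $X=\cl_1(\emptyset)$ is finite and non-empty, and $\Gamma$ is transitive on the injections $X\to\Omega_2$. Moreover, for such an injection $r$ and $W=\cl_2(r(X))\setminus r(X)$, either
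\begin{itemize}
\item[\rm(B1)] $(G_1)_{(X)}$ is highly transitive on $\Omega_1\setminus X$, or
\item[\rm(B2)] $W$ is finite, $\Gamma_r$ is transitive on the injections $W\to\Omega_1\setminus X$, and $X\cup Z$ is closed for each $Z\subseteq\Omega_1\setminus X$ with $|Z|=|W|$.
\end{itemize}
\end{itemize}
\end{theorem}

For stably infinite theories, the size sentences can be dropped.

\begin{corollary}\label{cor:si}
Let $T_1,T_2$ be one-sorted and stably infinite.
\begin{itemize}
\item[\rm(i)] $T_1\cup T_2$ has quantifier-free interpolation iff any two bases of $T_1$ and $T_2$ of equal cardinality are amalgamation bases whose groups satisfy {\rm(S), (P), (R)} or {\rm(B)}, up to exchange.
\item[\rm(ii)] If $T_2$ is a renamed copy of $T_1$, then $T_1\cup T_2$ has quantifier-free interpolation iff $T_1$ is strongly sub-amalgamable.
\end{itemize}
\end{corollary}

\head{Examples}
No case of Theorem~\ref{thm:class} can be omitted. Each union below has quantifier-free interpolation, and has a base that falls under only one case.

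Two copies of the theory of linear orders give (S). Presburger arithmetic with the pure theory of equality gives (P); see Section~\ref{sec:work}.

The union $\ONE\cup\VS$ gives (B1). The group of a base of \VS{} is transitive, and the closure of a point is infinite. The group of a base of \ONE{} is highly transitive if the base contains a $P$-element. Otherwise it fixes one point and is highly transitive on the others.

For (R), let $T_1$ say that $f$ is an involution with at most one fixed point, and let $T_2$ say that $g$ is an involution without fixed points. Every base of $T_2$ has a matching group. A base of $T_1$ has a matching group if it contains a fixed point of $f$, and a pointed matching group otherwise.

For (B2), let \TWO{} be axiomatized by
\[
\forall x.\ f(f(x))\neq f(x),\qquad \forall x,y.\ f(y)=f(x)\vee f(y)=f(f(x)).
\]
In a non-empty model, $f$ takes two values and exchanges them. Non-empty bases contain both values, and their groups have no finite orbit. Over the empty base, $X$ consists of the two values, which an automorphism exchanges. Combining \TWO{} with linear orders gives (B2) with $W=\emptyset$. Combining it with affine spaces over the three-element field, in the operation $x*y=-x-y$, gives (B2) with $W$ the third point of a line.

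For (F), let $T_1$ describe three elements cyclically permuted by a function, and let $T_2$ say that exactly one element satisfies $P$. Over the empty base, the condition is the factorization $S_3=C_3\cdot S_2$. Here neither component is strongly sub-amalgamable.

\subsection{Theories with infinitely many ground terms}\label{sec:large}

Cases (F) and (B2) are needed only over small bases. Call a base of $T_i$ \emph{large} if it is countable and its shared carrier is infinite. We say that a large amalgamation base is
\begin{itemize}
\item \emph{strong} if its group has no finite orbit;
\item \emph{transitive} if its group is transitive;
\item \emph{pure} if its group is highly transitive;
\item \emph{pointed pure} if its group fixes one point and is highly transitive on the others;
\item \emph{matching}, or \emph{pointed matching}, if its group is of that kind.
\end{itemize}

\begin{theorem}\label{thm:large}
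Let $\Sigma_1,\Sigma_2$ be countable, with one shared sort, and let $T_1\cup T_2$ be consistent. Suppose that one of the components proves infinitely many ground terms of the shared sort to be pairwise distinct. Then $T_1\cup T_2$ has quantifier-free interpolation iff all large bases of $T_1$ and of $T_2$ are amalgamation bases and, possibly after exchanging $T_1$ and $T_2$, one row of the following table applies.
\begin{center}\rm
\begin{tabular}{c|l|l}
 & every large base of $T_1$ is & every large base of $T_2$ is\\ \hline
(1) & strong & strong\\
(2) & (no further condition) & pure\\
(3) & strong or pointed pure & transitive\\
(4) & strong, pointed pure or pointed matching & pure or matching
\end{tabular}
\end{center}
\end{theorem}

Row (3) is realized by $\ONE\cup\VS$. Row (4) is realized by the two involutions above, with infinitely many distinct constants added. The components themselves need not interpolate. For instance, $\forall x,y.\,P(x)\leftrightarrow P(y)$ fails amalgamation over the empty base, but its large bases are pure.

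\subsection{The classification at work}\label{sec:work}

Linear real arithmetic $\mathcal{LAR}$, integer difference logic $\mathcal{IDL}$, the theory $\mathcal{UTVPI}$, and linear integer arithmetic with division by constants $\mathcal{LAI}$ are shown in~\cite[Section 4]{BGR} to be strongly sub-amalgamable. Presburger arithmetic, in the signature $0,1,+,-,<$ with divisibility predicates, is not.

\begin{corollary}\label{cor:arith}
Let $T_2$ be one of these five theories, and let $T_1$ be any theory in a countable disjoint signature that contains the numeric sort.
\begin{itemize}
\item[\rm(i)] If $T_2$ is $\mathcal{LAR}$, $\mathcal{IDL}$, $\mathcal{UTVPI}$ or $\mathcal{LAI}$, then $T_1\cup T_2$ has quantifier-free interpolation iff every large base of $T_1$ is an amalgamation base and is strong.
\item[\rm(ii)] If $T_2$ is Presburger arithmetic, then $T_1\cup T_2$ has quantifier-free interpolation iff every large base of $T_1$ is an amalgamation base and is pure.
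\end{itemize}
\end{corollary}

Thus the failure of interpolation for Presburger arithmetic with uninterpreted symbols, recalled in~\cite{BGR}, extends to every partner that is not trivial over large bases.

\subsection{A comparison with the dichotomy in~\cite{BG}}

Bodirsky and Greiner ask when two countably infinite $\omega$-categorical relational structures have a \emph{generic combination}. They prove that this happens iff neither has algebraicity or one has a highly transitive automorphism group \cite[Proposition 1.1]{BG}. These alternatives correspond to (S) and (P). The theory \ONE{} also appears there, in a union that fails the joint homomorphism property.

Our setting has no categoricity assumption and allows function symbols. A base must be closed under the functions, so it cannot in general be enlarged by a single element. This is what permits a theory such as \VS{} to be transitive over all bases without being pure, and it leads to the cases (B) and (R).

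\section{Conclusion and Related Work}

Theorem~\ref{thm:criterion} characterizes the disjoint unions with quantifier-free interpolation. Theorems~\ref{thm:class} and~\ref{thm:large} make the characterization explicit for one shared sort.

The modular approach goes back to Yorsh and Musuvathi~\cite{YM}, and its connection with strong amalgamation to~\cite{BGR}. Lipparini~\cite[Proposition 8.1]{Lip1} shows that strong amalgamation over models is preserved by one-sorted disjoint unions without stable infiniteness. Ghilardi and Gianola~\cite{GG} extend the sufficient condition of~\cite{BGR} to non-disjoint signatures. Lipparini~\cite{Lip2} weakens their hypotheses and, under a compatibility assumption, reduces amalgamation in the union to the existence of a common solution of each amalgamation problem in the two components. Our results determine when such solutions exist in the disjoint case. Kruckman, Tran and Walsberg~\cite[Theorem 3.5]{KTW} give sufficient conditions, in terms of algebraic closures and their automorphisms, for quantifier elimination in fusions. The use of joint embedding of finite partial maps follows an idea familiar from Kechris and Rosendal~\cite{KR}. A pair of matchings, one with an unmatched point, occurs as an example in Wakai's note on $\omega$-categorical fusions~\cite{Wak}.

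We do not treat non-disjoint signatures, and for several shared sorts we give a criterion but no finite list. When quantifier-free satisfiability in the union is decidable, interpolants can be found by enumeration whenever they exist. An efficient modular procedure for the new cases remains to be designed.

\appendix
\section{Proofs}\label{app}

\subsection{Proofs for Section~\ref{sec:prelim}}

\begin{proof}[Proof of Lemma~\ref{lem:domain}]
We use standard facts on the existentially closed (e.c.)\ members of the class of bases; see \cite[Section 2.1]{HK}. Every base extends to an e.c.\ base, and unions of chains of e.c.\ bases are e.c. The existential type of a tuple in an e.c.\ base is maximal among the existential types occurring in bases, so it does not change in extensions.

By JEP and compactness, some model satisfies (U2). Let $U_0$ be an e.c.\ extension of it. Every base containing $U_0$ satisfies (U1) and (U2).

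Call a partial map $f$ on an e.c.\ base $V$ \emph{good} if it preserves existential types. Given such an $f$, take new constants $c_v$ for $v\in V$. Consider the elementary diagram of $V$, the equations $c_v=f(v)$ for $v\in\dom f$, and the sentences $\phi(c_{v_1},\dots,c_{v_n})$ with $\phi$ existential and true of $v_1,\dots,v_n$. Since $f$ is good, this set is finitely satisfiable in $V$. In an e.c.\ extension of a model of it, $v\mapsto c_v$ extends $f$ and is good by maximality. The same construction applies to $f^{-1}$.

By iteration, given $U_n$ and a set of good maps on it, we obtain an e.c.\ extension $U_{n+1}$ in which each of them extends to a good map whose domain and range contain $U_n$. At stage $n$, treat all finite good maps on $U_n$ and all maps produced at the previous stage. In $U=\bigcup_nU_n$, every finite good map extends to an automorphism. By maximality, this is (U3).
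\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dict}]
Let $U$ be the domain. By (U2), finite parts of the diagrams of $M$ and $M'$ can be realized in $U$, with elements outside $B$ staying outside $B$. If $G$ has no finite orbit, Neumann's lemma makes the two realizations disjoint in the shared sorts outside $B$. If $G$ is $k$-transitive, we can instead make the two given tuples coincide. By (U1) and compactness, the required amalgams exist.

For the converses, take two copies of a model containing $U$. Suppose that $\bar o$ enumerates a finite orbit and that an amalgam keeps its two copies disjoint. By (U2), $U$ has two disjoint tuples satisfying the existential type of $\bar o$. By (U3), both enumerate that orbit, which is absurd. Finally, suppose that an amalgam identifies $\bar a$ in the first copy with $\bar b$ in the second, where $\bar a,\bar b$ lie in $U$. Then one tuple of $U$ satisfies both existential types, so $\bar a$ and $\bar b$ lie in one orbit.
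\end{proof}

\subsection{Proofs for Section~\ref{sec:criterion}}

The \emph{size} of a structure is the function giving the cardinality of each shared sort in $\mathbb N\cup\{\infty\}$. By compactness, a model of $T_i\cup\Delta(A_i)$ satisfies $T_i^A$ iff some model of $T_{3-i}\cup\Delta(A_{3-i})$ has the same size. Hence $T_1^A$ and $T_2^A$ have models of the same sizes, and the $\Sigma_i$-reduct of a model of $T\cup\Delta(A)$ satisfies $T_i^A$.

The next lemma is the usual construction behind the Nelson--Oppen method~\cite{TH}.

\begin{lemma}\label{lem:glue}
Let $A$ be a $(\Sigma_1\cup\Sigma_2)$-structure, and let $N_i\supseteq A_i$ be models of $T_i$ of the same size. Let $p$ be a finite sort-preserving partial bijection between the elements of shared sorts of $N_1\setminus A_1$ and $N_2\setminus A_2$. Then $N_1,N_2$ embed over $A$ in the reducts of a model of $T$ containing $A$, in such a way that $a$ and $p(a)$ are identified.
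\end{lemma}

\begin{proof}
Pass to elementary extensions in which all infinite sorts have one cardinality, larger than $|A|$. On the shared sorts, extend the union of $p$ and the identity of $A$ to a bijection. Identify the two structures along it.
\end{proof}

We call this \emph{gluing along $p$}. When $U_i$ exists, fix a model $N_i\supseteq U_i$ of $T_i^A$.

\begin{lemma}\label{lem:sizes}
The models $N_1,N_2$ have the same size. In each shared sort, $\Omega_1$ and $\Omega_2$ are both infinite, or finite of the same cardinality. Hence any link extends to a link covering any given finite set of points.
\end{lemma}

\begin{proof}
By (U2), the size of $U_i$ is pointwise at least that of every model of $T_i^A$. So $U_i$ and $N_i$ both have the largest size of a model of $T_i^A$, which does not depend on $i$. If a sort is infinite in $N_i$, an elementary extension has infinitely many elements of that sort outside $A$. By (U2), so does $U_i$.
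\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
Let $A$ be an amalgamation base. Given two models of $T_i^A$, glue each with a model of $T_{3-i}^A$ of the same size. Amalgamate the results over $A$ and take the $\Sigma_i$-reduct. This proves JEP.

Now let $p\colon\bar a_1\mapsto\bar a_2$ and $q\colon\bar b_1\mapsto\bar b_2$ be links. Glue $N_1,N_2$ along $p$, and separately along $q$, and amalgamate the two models over $A$. In the amalgam, let $\bar c$ be the common image of $\bar a_1,\bar a_2$, and let $\bar d$ be that of $\bar b_1,\bar b_2$. By (U2), some tuple of $U_i$ satisfies the existential $\Sigma_i$-type of $\bar c\bar d$ over $A_i$. By (U3), it has the form $(g_i\bar a_i,h_i\bar b_i)$ with $g_i,h_i\in G_i$. For both values of $i$, its entries satisfy the same equalities as those of $\bar c\bar d$. So $gp\cup hq$ is a link, where $g=(g_1,g_2)$ and $h=(h_1,h_2)$. Hence $p\cup g^{-1}hq$ is a link.

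Conversely, assume JEP and compatibility, and let $M,M'$ be models of $T$ containing $A$. Write their diagrams with unnested literals, so that each literal belongs to one signature, and let only the constants for $A$ be common. Take a finite part of each diagram. Let $\bar c$ and $\bar d$ list the elements of shared sorts outside $A$ that occur in them. Every other constant outside $A$ has an unshared sort, so it occurs in literals of one signature only. After these constants are existentially quantified, the finite parts become
\[
\phi_1(\bar c)\wedge\phi_2(\bar c)\qquad\text{and}\qquad\psi_1(\bar d)\wedge\psi_2(\bar d),
\]
with $\phi_i,\psi_i$ existential $\Sigma_i$-formulae over $A_i$. By (U2), there are injective tuples $\bar a_i,\bar b_i$ in $\Omega_i$ satisfying $\phi_i,\psi_i$ in $U_i$. By compatibility, after applying automorphisms to $\bar b_1$ and $\bar b_2$, the map $\bar a_1\bar b_1\mapsto\bar a_2\bar b_2$ is a link. Gluing $N_1,N_2$ along it gives a model of $T$ satisfying both finite parts. Compactness yields an amalgam.
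\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
By Theorem~\ref{thm:bgr} and Proposition~\ref{prop:reduction}, it suffices to prove that \emph{$G_1,G_2$ are compatible iff every reachable link is unambiguous}.

Assume compatibility. We prove the following by induction along the extensions leading to a reachable link $r$:
\begin{equation}\label{eq:rel}
\text{for all links $p,q\supseteq r$ there is $g\in\Gamma_r$ such that $p\cup gq$ is a link.}
\end{equation}
For the empty link, this is compatibility. Suppose that it holds for $r$, and let $F$ be a forced set of $r$, say in $\Omega_1$. All $F$-extensions of $r$ have the same domain, and $\Gamma_r$ permutes them. So two of them are equal if their union is a link. Applying \eqref{eq:rel} to two $F$-extensions therefore shows that $r$ is unambiguous. Moreover, if $p,q$ contain an $F$-extension $r'$ and $g$ is given by \eqref{eq:rel}, then $r'\cup gr'$ is a link. So $g\in\Gamma_{r'}$, and \eqref{eq:rel} holds for $r'$.

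Conversely, assume that all reachable links are unambiguous. Let $p,q$ be links containing a reachable link $r$. We show, by induction on $|q\setminus r|$, that $p\cup gq$ is a link for some $g\in\Gamma$. The case $r=\emptyset$ then gives compatibility.

Let $\Gamma_r$ act on the disjoint union of $\Omega_1$ and $\Omega_2$. If all points occurring in $q\setminus r$ have infinite orbits, Neumann's lemma gives $g\in\Gamma_r$ moving them off the points of $p$. Then $p\cup gq$ is a link.

Otherwise one of these points has a finite orbit $F$, say in $\Omega_1$, and $F$ is a forced set of $r$. Extend $p,q$ to links $p',q'$ by adding pairs for the points of $F$ missing from their domains. Let $r_p,r_q$ be the restrictions of $p',q'$ to $\dom r\cup F$. There is $h\in\Gamma_r$ with $hr_q=r_p$. Both $p'$ and $hq'$ contain the reachable link $r_p$, and
\[
|hq'\setminus r_p|=|q'\setminus r_q|<|q\setminus r|.
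\]
By induction, $p'\cup khq'$ is a link for some $k\in\Gamma$. Take $g=kh$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:class}}

We begin with two lemmas on a group $K$ acting on an infinite set $\Lambda$. The first assertion below is classical~\cite{Cam}.

\begin{lemma}\label{lem:hom}
If $K$ is $k$-homogeneous, then it is $j$-homogeneous for all $j\le k$, and every set with fewer than $k$ points is closed.
\end{lemma}

\begin{proof}
There are at most $\binom kj$ orbits on $j$-sets. By Ramsey's theorem, some $k$-set has all its $j$-subsets in one orbit. Every $j$-set lies in a translate of that $k$-set, so there is only one orbit.

Now let $|Z|=j<k$, and suppose that $a\in\cl(Z)\setminus Z$. The orbit $O$ of $a$ under the setwise stabilizer of $Z$ is finite. Put $O(gZ)=gO$; this is well defined for every $j$-set. By $(j+1)$-homogeneity, every $(j+1)$-set has the form $Z'\cup\{a'\}$ with $a'\in O(Z')$. Counting inside a set of $N$ points gives $\binom N{j+1}\le|O|\binom Nj$, which is false for large $N$.
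\end{proof}

\begin{lemma}\label{lem:block}
Let $K$ be $n$-homogeneous, and let the closures of $n$-sets, called \emph{blocks}, have $n+m$ points, where $n,m$ are positive integers. Then distinct blocks share fewer than $n$ points. If $B$ is a block and $z\notin B$, then $\cl(B\cup\{z\})$ has at least $m$ points outside $B\cup\{z\}$, and at least $2m$ if $n\ge2$.
\end{lemma}

\begin{proof}
The closure of $n$ points of a block is contained in that block and has the same cardinality, so it is that block. This gives the first claim. For an $(n-1)$-set $Y\subseteq B$, the block $B_Y=\cl(Y\cup\{z\})$ therefore meets $B$ exactly in $Y$. So it has $m$ points outside $B\cup\{z\}$. If $n\ge2$, choose two such sets $Y,Y'$ sharing $n-2$ points. The distinct blocks $B_Y,B_{Y'}$ share the $n-1$ points of $(Y\cap Y')\cup\{z\}$, and hence no others.
\end{proof}

For a link $r$, put
\[
E_1(r)=\cl_1(\dom r)\setminus\dom r,\qquad E_2(r)=\cl_2(\ran r)\setminus\ran r.
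\]
The group $(G_1)_{(\dom r)}\times(G_2)_{(\ran r)}$ is normal of finite index in $\Gamma_r$. So $E_i(r)$ is the union of the forced sets of $r$ in $\Omega_i$.

\begin{lemma}\label{lem:step}
Let $G_1,G_2$ be compatible, with $\Omega_1,\Omega_2$ infinite. Let $r$ be reachable and $\Lambda=\Omega_2\setminus\ran r$.
\begin{itemize}
\item[\rm(a)] If $E_1(r)\neq\emptyset$, then $\Gamma_r$ is transitive on $\Lambda$.
\item[\rm(b)] If $|E_1(r)|\ge2$, then $\ran r\cup\{z\}$ is closed for every $z\in\Lambda$.
\item[\rm(c)] If $E_1(r)$ is infinite, then $(G_2)_{(\ran r)}$ is highly transitive on $\Lambda$.
\end{itemize}
The same holds with the two sides exchanged.
\end{lemma}

\begin{proof}
Let $K$ and $H$ be the groups induced on $\Lambda$ by $\Gamma_r$ and by $(G_2)_{(\ran r)}$. Then $H$ is normal of finite index in $K$. For a forced set $F\subseteq E_1(r)$, the $F$-extensions correspond to the injections $F\to\Lambda$. As $r$ is unambiguous, $K$ is $|F|$-homogeneous. Lemma~\ref{lem:hom} now gives (a). It also gives (b), since $H$ and $K$ have the same closures.

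For (c), fix $k$, take distinct $\Gamma_r$-orbits $O_1,\dots,O_k$ in $E_1(r)$, and let $F$ be their union. Since $K$ is $|F|$-homogeneous, it has finitely many orbits on injective $k$-tuples. By Ramsey's theorem, there is an infinite sequence of distinct points of $\Lambda$ whose increasing $k$-tuples all lie in one orbit. Let $e$ inject $F$ into this sequence, placing $O_1$ first, then $O_2$, and so on.

Let $\bar b$ be any injective $k$-tuple of $\Lambda$. Choose $o_j\in O_j$ and an injection $e'\colon F\to\Lambda$ with $e'(o_j)=b_j$. For some $(g_1,g_2)\in\Gamma_r$ we have $e'=g_2eg_1^{-1}$. Since $g_1^{-1}o_j\in O_j$, the tuple $\bar b$ is the image under $g_2$ of an increasing tuple. Thus $K$ is highly transitive.

Finally, for finite $Z\subseteq\Lambda$, the orbits of $H_{(Z)}$ partition $\Lambda\setminus Z$ into finitely many classes. This partition is preserved by the $2$-transitive group $K_{(Z)}$, so it has one class. Hence $H$ is highly transitive.
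\end{proof}

The following lemma describes the infinite exchange.

\begin{lemma}\label{lem:ray}
Let $\Omega_1,\Omega_2$ be infinite. Suppose that $G_1$ fixes a point $x$, and that $G_1,G_2$ preserve partitions of $\Omega_1\setminus\{x\}$ and $\Omega_2$ into pairs. Then they are compatible iff {\rm(R)} holds for these partitions.
\end{lemma}

\begin{proof}
Write $y'$ for the partner of $y$. A \emph{ray} is a finite initial segment of a sequence
\[
(x,y_1),\ (x_1,y_1'),\ (x_1',y_2),\ (x_2,y_2'),\ \dots
\]
in which the $x_j$ lie in distinct pairs, and so do the $y_j$. Its \emph{tip} is the point prescribed for the next entry: first $x$, then $y_1'$, then $x_1'$, and so on.

Following a ray $r$ from $x$ shows that $\Gamma_r$ fixes all its points and its tip. So the tip forms a forced set, and the extensions by it are exactly the rays that continue $r$ by one entry. In particular, all rays are reachable. The group $\Gamma_r$ is transitive on these extensions iff, on the side opposite to the tip, the pointwise stabilizer of the points of $r$ is transitive on the remaining points. Apart from $x$, the points of $r$ on that side form a finite union of pairs, and every such union occurs. So transitivity for all rays is exactly (R).

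Thus compatibility implies (R). Conversely, under (R) the tip is the only forced set of a ray. The reachable links are then the rays, and they are unambiguous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
We show that the five cases describe the compatible pairs. If $\Omega_1,\Omega_2$ are finite, every link extends to a bijection, and two bijections whose union is a link are equal. So compatibility is (F). From now on, both sets are infinite.

\emph{Each case gives compatibility.} Let $p,q$ be links. In case (S), use Neumann's lemma. In case (P), choose $g_2\in G_2$ sending $q(a)$ to $p(a)$ for $a\in\dom p\cap\dom q$, and sending the rest of $\ran q$ outside $\ran p$. Case (R) is covered by Lemma~\ref{lem:ray}.

In case (B), extend $p,q$ to cover $X$, and translate them so that both contain $r$. Under (B1), finish as in case (P), using $(G_1)_{(X)}$. Under (B2), extend them further to cover $W$, and translate them by $\Gamma_r$ so that both contain one link $r'\supseteq r$ with range $r(X)\cup W$. The domain and the range of $r'$ are closed. So Neumann's lemma for $\Gamma_{r'}$ moves the points of $q\setminus r'$ off those of $p$.

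\emph{Compatibility gives one of the cases.} If (S) fails, we may assume that $X=\cl_1(\emptyset)$ is non-empty. If $X$ is infinite, Lemma~\ref{lem:step}(c) gives (P). Let $|X|=n$ be finite. Then $X$ is a forced set of the empty link. So $\Gamma$ is transitive on the injections $X\to\Omega_2$, and $G_2$ is $n$-homogeneous. Fix such an injection $r$, and let $W=E_2(r)$.

If $W$ is infinite, Lemma~\ref{lem:step}(c) gives (B1). If $W$ is empty, (B2) holds. Let $|W|=m$ be finite and positive. Then $\Gamma_r$ is transitive on the injections $W\to\Omega_1\setminus X$, so $G_1$ is $m$-homogeneous on $\Omega_1\setminus X$. Let $r'$ be a $W$-extension of $r$, with domain $X\cup Z$ and range $B=r(X)\cup W$. Put $V=E_1(r')$. If $V$ is empty, (B2) holds.

Suppose that $V\neq\emptyset$. By Lemma~\ref{lem:block} for $G_2$, no set $B\cup\{z\}$ with $z\notin B$ is closed. Lemma~\ref{lem:step}(b) therefore gives $|V|=1$. Let $r''$ be a $V$-extension of $r'$.

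Lemma~\ref{lem:block} now applies to $G_1$ on $\Omega_1\setminus X$, with parameters $(m,1)$ and block $Z\cup V$. It shows that adding one point to $\dom r''$ never gives a closed set. By Lemma~\ref{lem:step}(b) with the sides exchanged, $|E_2(r'')|\le1$. On the other hand, Lemma~\ref{lem:block} for $G_2$ gives $|E_2(r'')|\ge m$, and $|E_2(r'')|\ge2m$ if $n\ge2$. Hence $n=m=1$.

So $X$ is a fixed point, and the blocks form invariant partitions of $\Omega_1\setminus X$ and of $\Omega_2$ into pairs. Lemma~\ref{lem:ray} gives (R).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:si}]
(i) Take two bases of equal cardinality and identify their carriers. Both lie in infinite models, so by Lemma~\ref{lem:glue} they form a base $A$ of $T$. Every base of $T$ arises in this way. Every model of $T_i\cup\Delta(A_i)$ embeds in an infinite one, which satisfies $T_i^A$. So these two theories have JEP simultaneously, and then they have the same domains, which are infinite. Apply Theorem~\ref{thm:class}.

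(ii) Suppose that $T$ has quantifier-free interpolation. Pair each base of $T_1$ with its copy. It is an amalgamation base whose group is compatible with itself. If this group had a finite orbit, Lemma~\ref{lem:step}(a) would make it transitive on an infinite set. So it has none, and Lemma~\ref{lem:dict}(i) applies. The converse is case (S).
\end{proof}

Two more lemmas are needed for Theorem~\ref{thm:large}. We write $\langle B,Z\rangle$ for the substructure generated by $B$ and $Z$.

\begin{lemma}\label{lem:stab}
Let $B$ be an amalgamation base of $T_i$, with domain $U$ and group $G$ on $\Omega$. Let $Z\subseteq\Omega$ be finite, and suppose that $B'=\langle B,Z\rangle$ is an amalgamation base. Then $U$ is a domain of $T_i\cup\Delta(B')$. So the group of $B'$ is $G_{(Z)}$ acting on $\Omega\setminus B'$. Moreover, $B'\cap\Omega\subseteq\cl(Z)$.
\end{lemma}

\begin{proof}
Let $\bar z$ enumerate $Z$. Elements of $B'$ are values of terms in $\bar z$ over $B$. This gives the last claim, and (U3) over $B'$ follows from (U3) for tuples containing $\bar z$. Property (U1) is clear.

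For (U2), let $\bar c$ lie in a model containing $B'$. Amalgamate this model over $B'$ with a model containing $U$. Some tuple $\bar c'\bar z'$ of $U$ satisfies the existential type of $\bar c\bar z$ over $B$ in the amalgam. By (U3), an automorphism maps $\bar z'$ to $\bar z$. It maps $\bar c'$ to the required tuple.
\end{proof}

\begin{lemma}\label{lem:pair}
Let $K$ act on an infinite set $\Lambda$ without finite orbits. Suppose that, for every finite closed $C$, the group $K_{(C)}$ is transitive on $\Lambda\setminus C$, and $\cl(C\cup\{z\})$ always has at most one point outside $C\cup\{z\}$. Then $K$ is highly transitive or a matching group.
\end{lemma}

\begin{proof}
If all finite sets are closed, all their stabilizers are transitive, so $K$ is highly transitive. Otherwise, let $n\ge1$ be the least size of a non-closed set. Then $K$ is $n$-transitive, and closures of $n$-sets have $n+1$ points. Blocks are closed, so Lemma~\ref{lem:block} and the hypothesis force $n=1$. Thus the blocks partition $\Lambda$ into pairs. By induction and the hypothesis, every finite union of pairs is closed. Its stabilizer is therefore transitive on the remaining points.
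\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Every base $A$ of $T$ has an infinite shared carrier, so the size sentences in $T_i^A$ are redundant. The reducts of a finitely generated base of $T$ are large, so both components have large bases. Conversely, by Lemma~\ref{lem:glue}, any two large bases of $T_1$ and $T_2$ form a base of $T$ once their shared carriers are identified. By Theorem~\ref{thm:bgr} and Proposition~\ref{prop:reduction}, $T$ therefore has quantifier-free interpolation iff
\begin{quote}
all large bases are amalgamation bases, and the group of each large base of $T_1$ is compatible with the group of each large base of $T_2$.
\end{quote}
In each row of the table, every pair of groups falls under (S), (P), (B1) or (R). This proves sufficiency.

For necessity, assume the displayed condition, and suppose that row (1) fails. Say that $T_1$ has a large base that is not strong, and call such bases \emph{exceptional}. By Lemma~\ref{lem:step}(a), all large bases of $T_2$ are transitive.

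Let $G$ be the group of a large base $B$ of $T_2$, and let $C$ be finite and closed. By Lemma~\ref{lem:stab}, $G_{(C)}$ acting outside $C$ is the group of the large base $\langle B,C\rangle$. If singletons are closed in the groups of all large bases of $T_2$, induction shows that all finite sets are closed and that $G$ is highly transitive. Then row (2) applies. So assume that some large base of $T_2$ has a group $G_2$ in which singletons are not closed.

\emph{Step 1.} Let $B$ be exceptional, with domain $U$ and group $G_1$ on $\Omega_1$. By Lemma~\ref{lem:step}(b) for the empty link, $\cl_1(\emptyset)$ is a single point $x$. The pair $G_1,G_2$ falls under (R), (B1), or (B2) with $W\neq\emptyset$. In each case, using Lemma~\ref{lem:hom} for (B2), we obtain:
\begin{equation}\label{eq:exc}
\text{$G_1$ is transitive on $\Omega_1\setminus\{x\}$, and $|\cl_1(\{y\})\setminus\{x,y\}|\le1$ for all $y\in\Omega_1\setminus\{x\}$.}
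\end{equation}

\emph{Step 2.} We claim that $x\notin\langle B,Z\rangle$ for every finite $Z\subseteq\Omega_1\setminus\{x\}$. Take a model $N\supseteq U$ of $T_1$, with predicates naming $B$. Since the shared carrier of $B$ is infinite, some elementary extension $(N^*,B^*)$ has an element $y\in B^*\setminus B$ of the shared sort. The substructure $B^*$ omits $x$. So $x\neq t(y)$ for every term $t$ over $B$, including the variable itself.

By (U2), a pair $(x',y')$ of $U$ satisfies the existential type of $(x,y)$ over $B$. By (U3), $x'$ lies in the orbit of $x$, so $x'=x$. Hence $x\notin\langle B,y'\rangle$ for one $y'\in\Omega_1\setminus\{x\}$, and by \eqref{eq:exc} for all of them. By Lemma~\ref{lem:stab}, $\langle B,y'\rangle$ is again exceptional, with the same point $x$. The claim follows by induction on $|Z|$.

\emph{Step 3.} Let $C$ be finite and closed for the action of $G_1$ on $\Omega_1\setminus\{x\}$. By Step 2 and Lemma~\ref{lem:stab}, $\langle B,C\rangle$ is exceptional, and its group is $(G_1)_{(C)}$ on $\Omega_1\setminus C$. So \eqref{eq:exc} holds for that group as well. These are the hypotheses of Lemma~\ref{lem:pair} for $G_1$ on $\Omega_1\setminus\{x\}$. Thus every exceptional base is pointed pure or pointed matching. If none is pointed matching, row (3) applies.

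\emph{Step 4.} Otherwise, fix a pointed matching base of $T_1$, with fixed point $x$. Pair it with any large base of $T_2$, and consider a reachable link $r=\{(x,y)\}$. No two-element set $\{x,z\}$ is closed in a pointed matching group. By Lemma~\ref{lem:step}(b) with the sides exchanged, $|E_2(r)|\le1$. So in the group of every large base of $T_2$, the closure of a point has at most one further point. By Lemmas~\ref{lem:stab} and~\ref{lem:pair}, every large base of $T_2$ is pure or matching. Row (4) applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:arith}]
If $T_1$ has no large base, then $T$ is inconsistent and both sides hold. Otherwise $T$ is consistent by Lemma~\ref{lem:glue}, and Theorem~\ref{thm:large} applies.

(i) All large bases of $T_2$ are amalgamation bases and are strong, so the condition is sufficient by row (1). The base of ground terms of $T_2$ is not transitive, since there are both positive and negative elements outside it. In each of the rows (2)--(4), one component has only transitive large bases. That component must be $T_1$, and transitive bases are strong.

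(ii) Presburger arithmetic has quantifier elimination, so all its bases are amalgamation bases. Sufficiency is row (2). Consider the base generated by a non-standard element $a$ divisible by every positive integer. The elements $a/n$, for $n\ge2$, lie outside it and are fixed by its group. So this base is neither strong, nor pointed pure, nor pointed matching. Only row (2) can apply, with $T_1$ as the pure component.
\end{proof}

\end{document}
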